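\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\TrR}[1]{\operatorname{Tr}_{R(#1)}}

\begin{document}

\title{A short proof of the Cayley-Hamilton theorem\\
for quantum matrix algebras of $GL(m|n)$ type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cayley-Hamilton identity of Gurevich, Pyatov and Saponov is derived
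from the coset decomposition of the Hecke algebra. Its coefficients
appear as the values of the hook characters on Coxeter elements.
\end{abstract}

\section{Introduction}

A complex $m\times m$ matrix is annihilated by its characteristic
polynomial. Razmyslov and Procesi \cite{Raz,Pr} explained this theorem of
Cayley and Hamilton in terms of the symmetric group: the antisymmetrizer
acts by zero on $(\CC^m)^{\otimes(m+1)}$, and the identity results from
taking a partial trace.

Quantum versions of $GL(m)$ type were found in \cite{NT,GPS0,IOP}, among
other works, and a version for supermatrices in \cite{KT}. Gurevich,
Pyatov and Saponov \cite{GPS} obtained a common generalization, in which
a rectangular Young diagram replaces the single column. We know of no
other proof in that generality; the recent historical account in
\cite{OP2} refers for it to \cite{GPS} and its sequel \cite{GPS2}. Our
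purpose is to give a simpler proof.

Here is the statement. The terms used in it are defined in
section~\ref{sec:qma}.

\begin{maintheorem}[\cite{GPS}]
Let $\{R,F\}$ be a compatible pair of strictly skew-invertible
R-matrices, with $R$ of $GL(m|n)$ type. The generating matrix $M$ of the
quantum matrix algebra $\cM(R,F)$ satisfies
\begin{equation}\label{CH}
\sum_{i=0}^{m+n}M^{\ov{m+n-i}}\,C_i=0,\qquad
C_i=\sum_{k=\max\{0,i-n\}}^{\min\{i,m\}}(-1)^kq^{2k-i}\,
s_{\Lambda(k,i-k)}(M),
\end{equation}
where $\Lambda(k,l)$ is the partition $((n+1)^k,n^{m-k},l)$. The
coefficient $C_i$ is homogeneous of degree $mn+i$ in the generators, and
the whole identity is homogeneous of degree $mn+m+n$.
\end{maintheorem}

The proof in \cite{GPS} introduces four families of matrices attached to
special Young tableaux, and writes down linear combinations $\Phi_i$ of
them whose coefficients are ratios of $q$-numbers. It then computes
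$\Phi_{i+1}-\Phi_i$ from the explicit action of the generators on the
seminormal matrix units and from identities for $q$-numbers, with
separate treatment of the boundary cases.

We keep the outer frame of that proof: a partial trace on the Hecke
algebra, a telescoping sum, and the cancellation of a map $\phi$ at the
end. The computation itself is replaced. We expand an element of the
Hecke algebra along the cosets of smaller and smaller symmetric groups.
At each stage the trivial coset gives one term of the identity, and the
other cosets add up to the next stage. This is the three-line formula
(\ref{step}). It has no coefficients to be guessed or checked, and it is
the same for every Young diagram. The rectangle enters only afterwards:
the $\Lambda(k,l)$ are the complements of hooks in it, and the numbers
$(-1)^kq^{2k-i}$ are, up to a common factor, values of hook characters.

The tools are classical. The coset expansion (\ref{exp}) is the standard
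description of a Hecke algebra as a Frobenius extension of a parabolic
subalgebra (see \cite{GP,LS}), and the elements $t_j$ below are
Hattori-Stallings traces \cite{Ha}. Lemma~\ref{lem:hook} is a special
case of Ram's Murnaghan-Nakayama rule \cite{Ram1}; we prove it by the
full twist argument that Jones used for torus knots \cite{J}. At $q=1$,
the functionals occurring in Proposition~\ref{prop:key} were studied by
Strahov \cite{St}. Our contribution is that proposition and its
application to (\ref{CH}).

Section~\ref{sec:hecke} contains the argument in the Hecke algebra.
Section~\ref{sec:qma} defines the quantum matrix algebras and gives
proofs of the known properties of the R-trace that we need, so that no
statement of \cite{GPS} is used. In section~\ref{sec:proof} the two parts
are combined.

\section{An identity in the Hecke algebra}\label{sec:hecke}

\subsection{Hecke algebras and their characters}\label{sec:facts}

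Fix an integer $A\ge1$. Put $k_q=q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and let
$Q$ be the set of all $q\in\CC\setminus\{0\}$ with $k_q\ne0$ for
$1\le k\le A$. It has finite complement, so it is path connected, and it
contains $\pm1$. We always assume $q\in Q$. (In \cite{GPS} all $k_q$ are
assumed to be nonzero.)

The {\em Hecke algebra} $\cH_k$ has generators
$\sigma_1,\dots,\sigma_{k-1}$ and relations
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\ \ (|i-j|\ge2),\qquad
\sigma_i^2=1+(q-q^{-1})\sigma_i ;
\]
we put $\cH_0=\cH_1=\CC$. Its {\em standard basis} $\{T_w\}$, $w\in S_k$,
consists of the products of generators along reduced words. Let
$x\mapsto x^*$ be the linear anti-automorphism fixing the generators, and
let $x\mapsto x^{\uparrow j}$ be the embedding $\cH_k\to\cH_{k+j}$ with
$\sigma_i\mapsto\sigma_{i+j}$. The {\em Coxeter elements} are
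\[
\gamma_1=1,\qquad \gamma_j=\sigma_{j-1}\cdots\sigma_2\sigma_1 .
\]
The {\em content} of the node in row $r$ and column $s$ of a Young diagram
is $s-r$. We use the following standard facts, for $k\le A$; see
\cite{W,Ram2,GP} and \cite[Chapter~I]{Mac}.

\begin{itemize}
\item[(a)] $\cH_k\cong\bigoplus_{\lambda\vdash k}\End(W_\lambda)$. The
module $W_\lambda$ has a basis, indexed by the standard tableaux, in which
the matrices of the generators are continuous in $q\in Q$. At $q=1$ they
give the irreducible representation $\lambda$ of $S_k$. The Jucys-Murphy
element $J_j=\gamma_j\gamma_j^*$ multiplies a basis vector by $q^{2c}$,
where $c$ is the content of the node occupied by $j$.
\item[(b)] The multiplicity of $W_\mu\otimes W_\nu$ in the restriction of
$W_\lambda$ to $\cH_j\otimes\cH_{k-j}^{\uparrow j}$ is the same as at
$q=1$. It is the coefficient of the ordinary Schur function $s_\mu$ in the
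skew Schur function $s_{\lambda/\nu}$.
\item[(c)] The irreducible character $\mu$ of $S_j$ takes the value
$(-1)^s$ on a $j$-cycle if $\mu$ is a hook $(r+1,1^s)$, and the value $0$
otherwise.
\end{itemize}

Let $\chi_\lambda$ be the character of $W_\lambda$, and let
$E^\lambda\in\cH_k$ be any diagonal matrix unit of the summand
$\End(W_\lambda)$. A trace on a full matrix algebra is unique up to a
factor. Hence a linear map $g$ from $\cH_k$ to a vector space with
$g(xx')=g(x'x)$ has the form
\begin{equation}\label{trace}
g(x)=\sum_{\nu\vdash k}\chi_\nu(x)\,g(E^\nu).
\end{equation}

\subsection{Expansion along cosets}

Write $\cH=\cH_A$. For $0\le j\le A$ let $K_j=\cH_{A-j}^{\uparrow j}$ be
the subalgebra generated by the $\sigma_i$ with $i>j$. Thus
$\cH=K_0\supset K_1\supset\dots\supset K_{A-1}=K_A=\CC$, and $K_j$
commutes with $\gamma_j$ and $\gamma_j^*$.

Give $\cH$ the bilinear form in which the standard basis is orthonormal.
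Left and right multiplications by $\sigma_i$ are symmetric operators,
since their matrices consist of blocks
$\left(\begin{smallmatrix}0&1\\1&q-q^{-1}\end{smallmatrix}\right)$. So
multiplication by $h$ on either side is adjoint to multiplication by $h^*$
on the same side. Let $\eps_j$ be the orthogonal projection of $\cH$ onto
$K_j$. Pairing with an arbitrary element of $K_j$ shows that
\begin{equation}\label{eps}
\eps_j(hx)=h\,\eps_j(x)\quad(h\in K_j),\qquad
\eps_j(\gamma_j^*x)=\eps_j(x\gamma_j^*).
\end{equation}

Consider the sets of shortest coset representatives
\[
\cD_j=\{1,\ \sigma_j,\ \sigma_j\sigma_{j+1},\ \dots,\
\sigma_j\cdots\sigma_{A-1}\},\qquad
\cB_j=\cD_j\cD_{j-1}\cdots\cD_1 .
\]
Here $\cD_A=\{1\}$, and $\cD_j=\{1\}\sqcup\sigma_j\cD_{j+1}$ for $j<A$.
Each standard basis element of $K_{j-1}$ is uniquely a product $Td$, where
$T$ is a standard basis element of $K_j$ and $d\in\cD_j$. By iteration,
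the products $Tb$ with $b\in\cB_j$ form the standard basis of $\cH$. As
$\langle x,Td\rangle=\langle xd^*,T\rangle$, and likewise for $b$, every
$x\in\cH$ satisfies
\begin{equation}\label{exp}
\eps_{j-1}(x)=\sum_{d\in\cD_j}\eps_j(xd^*)\,d,\qquad
x=\sum_{b\in\cB_j}\eps_j(xb^*)\,b .
\end{equation}

\begin{proposition}\label{prop:key}
Let $f$ be a linear map from $\cH$ to a vector space such that
$f(hx)=f(xh)$ for all $h\in K_1$, $x\in\cH$. Then for every
$\lambda\vdash A$
\begin{equation}\label{key}
\sum_{d\in\cD_1}f(dE^\lambda d^*)=
\sum_{j=1}^A\ \sum_{\nu\vdash A-j}
\chi_\lambda(\gamma_j^*E^{\nu\uparrow j})\,f(E^{\nu\uparrow j}\gamma_j).
\end{equation}
\end{proposition}

\begin{proof}
For $1\le j\le A$ put
\[
u_j=\sum_{b\in\cB_j}bE^\lambda b^*\gamma_j^*,\qquad
t_j=\eps_j(u_j)\in K_j .
\]
Let $j<A$. The elements of $\cD_{j+1}$ lie in $K_j$ and so commute with
$\gamma_j$ and $\gamma_j^*$. In particular
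$u_{j+1}=\sum_{d\in\cD_{j+1}}d\,u_j\,d^*\sigma_j$. Expand
$\eps_{j-1}(u_j)$ by (\ref{exp}), separate the trivial coset, and move $d$
cyclically to the left:
\begin{equation}\label{step}
\begin{aligned}
f\bigl(\eps_{j-1}(u_j)\gamma_j\bigr)
&=f(t_j\gamma_j)+\sum_{d\in\cD_{j+1}}
 f\bigl(\eps_j(u_jd^*\sigma_j)\,\sigma_jd\,\gamma_j\bigr)\\
&=f(t_j\gamma_j)+\sum_{d\in\cD_{j+1}}
 f\bigl(d\,\eps_j(u_jd^*\sigma_j)\,\gamma_{j+1}\bigr)\\
&=f(t_j\gamma_j)+f\bigl(\eps_j(u_{j+1})\gamma_{j+1}\bigr).
\end{aligned}
\end{equation}
Since $\eps_0$ is the identity and $\eps_{A-1}=\eps_A$, these equalities
add up to
\[
f(u_1)=\sum_{j=1}^Af(t_j\gamma_j),
\]
and $f(u_1)$ is the left side of (\ref{key}). The map
$t\mapsto f(t\gamma_j)$ is a trace on $K_j\cong\cH_{A-j}$. By
(\ref{trace}) it therefore remains to show that
$\chi_\nu(t_j)=\chi_\lambda(\gamma_j^*E)$, where $E=E^{\nu\uparrow j}$.

Both numbers are the trace of the operator
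$\Theta:x\mapsto\gamma_j^*E\,x\,E^\lambda$ on $\cH$. Indeed, by (a) this
trace is $\sum_\mu\chi_\mu(\gamma_j^*E)\chi_\mu(E^\lambda)
=\chi_\lambda(\gamma_j^*E)$. On the other hand, the image of $\Theta$ lies
in $E\cH=\bigoplus_{b\in\cB_j}EK_j\,b$, and for $v\in EK_j$ formulas
(\ref{exp}) and (\ref{eps}) give
\[
\Theta(vb)=v\,\gamma_j^*bE^\lambda
=\sum_{b'\in\cB_j}v\,\eps_j(bE^\lambda b'^*\gamma_j^*)\,b' .
\]
The diagonal blocks $b'=b$ add up to right multiplication by $t_j$ on
$EK_j$. This space is one row of the matrix algebra $\End(W_\nu)$, so the
trace is $\chi_\nu(t_j)$.
\end{proof}

\subsection{The rectangular diagram}

\begin{lemma}\label{lem:hook}
Let $A=(m+1)(n+1)$, $\Lambda=((n+1)^{m+1})$, and $\nu\vdash A-j$ with
$j\ge1$. If $\nu=\Lambda(k,l)$ with $0\le k\le m$, $0\le l\le n$, then
\[
\chi_\Lambda(\gamma_j^*E^{\nu\uparrow j})=q^{n-l}(-q^{-1})^{m-k}.
\]
For all other $\nu$ the left side is zero.
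\end{lemma}

\begin{proof}
By (b) we may assume $\nu\subset\Lambda$. A half-turn takes $\Lambda/\nu$
to an ordinary diagram $\mu\vdash j$. Turning semistandard tableaux and
reversing the order of the alphabet shows that $s_{\Lambda/\nu}=s_\mu$.
So, by (b), the left side equals $\chi_\mu(\gamma_j^*)$. The diagram $\mu$
is a hook exactly when $\nu$ is one of the $\Lambda(k,l)$, and then
$\mu=(n-l+1,1^{m-k})$.

In the braid group, $(\gamma_j^*)^j$ and $J_1\cdots J_j$ are two familiar
expressions for the full twist. By (a) this element acts on $W_\mu$ as the
scalar $q^{2c(\mu)}$, where $c(\mu)$ is the sum of the contents. Hence
$q^{-2c(\mu)/j}\chi_\mu(\gamma_j^*)$ is a sum of $\dim W_\mu$ roots of
unity of order dividing $j$, and has finitely many possible values. It is
therefore constant along a path from $1$ to $q$ in $Q$, the branch of
$q^{1/j}$ being continued from the value $1$. Now apply (c). If $\mu$ is
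not a hook, $\chi_\mu(\gamma_j^*)=0$. If $\mu=(r+1,1^s)$, then
$2c(\mu)=(r-s)j$ and $\chi_\mu(\gamma_j^*)=q^{r}(-q^{-1})^s$.
\end{proof}

\section{The algebra $\cM(R,F)$ and its R-traces}\label{sec:qma}

The definitions in this section are those of \cite{GPS}. The two lemmas
belong to the general theory of quantum matrix algebras \cite{IOP,OP1} and
are also the input of the proof in \cite{GPS}. We prove them for
completeness.

\subsection{Compatible R-matrices and the R-trace}

Let $V=\CC^N$ and let $I$ be the unit matrix. For a matrix $X$ on $V$ or
$V^{\otimes2}$, the symbol $X_i$ denotes its copy in the factor $i$, or
the factors $i,i+1$, of a tensor power of $V$. The trace in the factor $i$
is $\Tr_{(i)}$. An {\em R-matrix} is an invertible complex matrix $R$ on
$V^{\otimes2}$ with $R_1R_2R_1=R_2R_1R_2$. A pair $\{R,F\}$ of R-matrices
is {\em compatible} if
\begin{equation}\label{comp}
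R_1F_2F_1=F_2F_1R_2,\qquad R_2F_1F_2=F_1F_2R_1 .
\end{equation}
The pairs $\{R,R\}$ and $\{F,F\}$ are always compatible.

A matrix $X$ on $V^{\otimes2}$ is {\em skew-invertible} if, for some
$\Psi^X$, the matrix $\Tr_{(2)}(X_1\Psi^X_2)$ is the flip of the factors
$1$ and $3$. Write $X=\sum_\alpha a_\alpha\otimes e_\alpha$, where the
$e_\alpha$ are the $N^2$ matrix units. Skew-invertibility implies that the
$a_\alpha$ span $\End(V)$, so they form a basis. The matrix
$D^X=\Tr_{(2)}\Psi^X$ satisfies $\Tr_{(2)}(D^X_2X)=I$. If $D^X$ is
invertible, $X$ is {\em strictly} skew-invertible.

From now on $\{R,F\}$ is a compatible pair of strictly skew-invertible
R-matrices. For an $N\times N$ matrix $Y$ with entries in any vector
space, the {\em R-trace} is $\Tr_RY=\Tr(D^RY)$. We write $\TrR{\dots}$ for
the R-trace in the listed factors, and put
\[
\phi(Y)=\TrR{2}(F_1Y_1F_1^{-1}R_1).
\]
In particular $\phi(I)=\TrR{2}R_1=I$.

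\begin{lemma}\label{lem:trace}
\begin{itemize}
\item[i)] $\TrR{2}(F_1^{\pm1}Y_1F_1^{\mp1})=I\,\Tr_RY$.
\item[ii)] $R$ and $F$ commute with $D^R_1D^R_2$. Hence $R_i^{\pm1}$ and
$F_i^{\pm1}$ can be moved cyclically under $\TrR{i,i+1}$.
\item[iii)] The map $\phi$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
By linearity we may take $Y$ with complex entries. Write
$R=\sum a_\alpha\otimes e_\alpha$.

i) By (\ref{comp}), $F_2^{\pm1}R_1F_2^{\mp1}=F_1^{\mp1}R_2F_1^{\pm1}$.
Applying $\TrR{3}$, we get
\[
\sum a_\alpha\otimes\TrR{2}\bigl(F_1^{\pm1}(e_\alpha)_1F_1^{\mp1}\bigr)
=I\otimes I=\sum a_\alpha\otimes I\,\Tr_Re_\alpha .
\]
Compare the coefficients of the $a_\alpha$.

ii) Let $(X,D,D')$ be one of $(R,D^R,D^R)$, $(F,D^R,D^R)$, $(F,D^F,D^R)$.
Part i), for the pairs $\{R,R\}$, $\{R,F\}$ and $\{F,F\}$, gives
\[
\Tr(D_1D'_2X^{-1}\cdot Y_1XZ_1)=\Tr(D'Y)\Tr(DZ)
=\Tr(X^{-1}D'_1D_2\cdot Y_1XZ_1)
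\]
for all $Y,Z\in\End(V)$. The products $Y_1XZ_1$ span $\End(V^{\otimes2})$,
because the first tensor components of $X$ form a basis and every linear
transformation of $\End(V)$ is a sum of maps $a\mapsto YaZ$. Therefore
$XD_1D'_2=D'_1D_2X$. The first two triples give the claim.

iii) Put $G=\TrR{2}F_1$. Applying $\Tr_{(2)}$ to the relation for the
third triple gives $GD^F=D^R$, so $G$ is invertible. By ii), (\ref{comp})
and i), in this order,
\begin{align*}
\TrR{2}\bigl(F_1\phi(Y)_2\bigr)
&=\TrR{2,3}(F_2^{-1}R_2F_1F_2Y_2)\\
&=\TrR{2,3}(F_2^{-1}F_1F_2\,R_1Y_2)=G\,\TrR{2}(R_1Y_2).
\end{align*}
If $\phi(Y)=0$, it follows that $\sum a_\alpha\Tr(e_\alpha YD^R)=0$. Thus
$YD^R=0$ and $Y=0$.
\end{proof}

\subsection{Quantum matrices, their powers and Schur functions}

\begin{definition}
The quantum matrix algebra $\cM(R,F)$ is the unital algebra generated by
the entries of an $N\times N$ matrix $M$ subject to
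\begin{equation}\label{qma}
R_1M_{\ov1}M_{\ov2}=M_{\ov1}M_{\ov2}R_1,\qquad\text{where}\quad
M_{\ov1}=M_1,\quad M_{\ov{k+1}}=F_kM_{\ov k}F_k^{-1}.
\end{equation}
\end{definition}

In \cite{GPS} the matrix $F^{-1}R^{-1}F$ is also required to be
skew-invertible. We do not need this.

Assume that $R$ is of {\em Hecke type}, that is, $R^2=I+(q-q^{-1})R$. Then
$\rho(\sigma_i)=R_i$ defines a representation of $\cH_k$ on
$V^{\otimes k}$. The matrix $R$ is of {\em $GL(m|n)$ type} if $\rho$ is
faithful for $k<(m+1)(n+1)$, and for $k=(m+1)(n+1)$ its kernel is the
ideal generated by $E^\Lambda$, where $\Lambda=((n+1)^{m+1})$. Of this we
shall use only $\rho(E^\Lambda)=0$.

For $x\in\cH_k$ put
$y(x)=\TrR{1\dots k}\bigl(M_{\ov1}\cdots M_{\ov k}\,\rho(x)\bigr)$. The
{\em Schur functions} and the {\em powers} of $M$ are
\[
s_\nu(M)=y(E^\nu),\qquad M^{\ov0}=I,\qquad
M^{\ov k}=\TrR{2\dots k}\bigl(M_{\ov1}\cdots M_{\ov k}\,
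\rho(\gamma_k)\bigr)\quad(k\ge1).
\]
Thus $s_\nu(M)$ is homogeneous of degree $|\nu|$ in the generators, and
the entries of $M^{\ov k}$ are homogeneous of degree $k$. Following
\cite{GPS}, we also consider the partial trace with the first copy of $M$
left out:
\begin{equation}\label{f}
f(x)=\TrR{2\dots A}\bigl(M_{\ov2}\cdots M_{\ov A}\,\rho(x)\bigr),
\qquad x\in\cH_A .
\end{equation}

\begin{lemma}\label{lem:f}
\begin{itemize}
\item[i)] $f(hx)=f(xh)$ for $h\in K_1$. Also, $y$ is a trace on $\cH_k$,
so $s_\nu(M)$ does not depend on the choice of $E^\nu$.
\item[ii)] $f(E^{\nu\uparrow j}\gamma_j)=\phi(M^{\ov{j-1}})\,s_\nu(M)$ for
$1\le j\le A$ and $\nu\vdash A-j$.
\end{itemize}
\end{lemma}

\begin{proof}
For a matrix $U$ on $V^{\otimes k}$ put
$U^\uparrow=(F_1\cdots F_k)(U\otimes I)(F_1\cdots F_k)^{-1}$. This shift
is multiplicative and respects the identification of $U$ with
$U\otimes I$. The braid relation and (\ref{comp}) give
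$F_i^\uparrow=F_{i+1}$ and $R_i^\uparrow=R_{i+1}$. By induction,
$M_{\ov i}^\uparrow=M_{\ov{i+1}}$. Lemma~\ref{lem:trace}\,i), applied in
the factors $k,k+1$, gives
\begin{equation}\label{shift}
\TrR{k+1}(U^\uparrow)=\bigl(\TrR{k}U\bigr)^\uparrow .
\end{equation}

i) The matrix $R_1$ commutes with $M_{\ov1}M_{\ov2}$ by (\ref{qma}). It
commutes with $M_{\ov3}=F_2F_1M_1(F_2F_1)^{-1}$ by (\ref{comp}), and hence
with all $M_{\ov l}$, $l\ge3$. Shifting, we see that $R_i$ commutes with
$M_{\ov i}M_{\ov{i+1}}$ and with $M_{\ov l}$ for $l>i+1$. It also commutes
with $M_{\ov l}$ for $l<i$, which acts in other factors. So $R_i$ commutes
with $M_{\ov a}\cdots M_{\ov k}$ whenever $a\le i<k$. Both claims now
follow from Lemma~\ref{lem:trace}\,ii).

ii) The matrix under the trace is
\[
M_{\ov2}\cdots M_{\ov j}\,
\bigl(M_{\ov1}\cdots M_{\ov{A-j}}\,\rho(E^\nu)\bigr)^{\uparrow j}\,
\rho(\gamma_j).
\]
Only the middle term involves the factors $j+1,\dots,A$. By (\ref{shift}),
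its R-trace over them is $s_\nu(M)$ times the unit matrix. Since
$\rho(\gamma_j)$ has complex entries, $s_\nu(M)$ comes out on the right.
For $j=1$ what remains is $I=\phi(I)$. For $j\ge2$, by (\ref{shift})
again, it is
\[
\TrR{2\dots j}\Bigl(\bigl(M_{\ov1}\cdots M_{\ov{j-1}}\,
\rho(\gamma_{j-1})\bigr)^\uparrow R_1\Bigr)
=\TrR{2}\bigl((M^{\ov{j-1}})^\uparrow R_1\bigr)=\phi(M^{\ov{j-1}}).
\qedhere
\]
\end{proof}

\section{Derivation of the Cayley-Hamilton identity}\label{sec:proof}

Fix $m,n\ge0$, and put $A=(m+1)(n+1)$ and $\Lambda=((n+1)^{m+1})$. By
Lemma~\ref{lem:f}\,i), Proposition~\ref{prop:key} applies to the map
(\ref{f}). Take $\lambda=\Lambda$. The two factors on the right of
(\ref{key}) are given by Lemmas~\ref{lem:hook} and~\ref{lem:f}\,ii), and
$j-1=m+n-k-l$ for $\nu=\Lambda(k,l)$. Collecting the terms with $k+l=i$,
we obtain
\begin{equation}\label{final}
\begin{aligned}
\sum_{d\in\cD_1}f(dE^\Lambda d^*)
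&=\sum_{k=0}^m\sum_{l=0}^nq^{n-l}(-q^{-1})^{m-k}\,
 \phi(M^{\ov{m+n-k-l}})\,s_{\Lambda(k,l)}(M)\\
&=(-1)^mq^{n-m}\,\phi\Bigl(\sum_{i=0}^{m+n}M^{\ov{m+n-i}}\,C_i\Bigr).
\end{aligned}
\end{equation}
The Schur functions may be moved inside $\phi$ because this map only forms
complex linear combinations of matrix entries. If $\rho(E^\Lambda)=0$, the
left side vanishes. Since $\phi$ is injective, we have proved the
following.

\begin{theorem}[Cayley-Hamilton identity]
Let $\{R,F\}$ be a compatible pair of strictly skew-invertible R-matrices,
with $R$ of Hecke type and $\rho(E^\Lambda)=0$. Then (\ref{CH}) holds in
$\cM(R,F)$. In particular, it holds for every $R$ of $GL(m|n)$ type.
\end{theorem}

The degrees stated in the introduction follow from
$|\Lambda(k,i-k)|=mn+i$.

Formula (\ref{final}) is valid whether or not $\rho(E^\Lambda)$ vanishes.
It therefore also yields the concluding proposition of \cite{GPS}.

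\begin{proposition}
For any $R$ of Hecke type,
\[
(-1)^m(m+1)_q(n+1)_q\,
\TrR{2\dots A}\bigl(M_{\ov1}\cdots M_{\ov A}\,\rho(E^\Lambda)\bigr)
=\sum_{i=0}^{m+n}M^{\ov{m+n+1-i}}\,C_i .
\]
\end{proposition}

\begin{proof}
A rectangle has a single removable node, so $W_\Lambda$ stays irreducible
over $K_1$. Thus $K_1$ projects onto the summand $\End(W_\Lambda)$ of
$\cH$, and $f$ restricts to a trace on this summand. As
$\cD_1=\{\gamma_1^*,\dots,\gamma_A^*\}$, the left side of (\ref{final}) is
$f(E^\Lambda)$ multiplied by
\[
\chi_\Lambda\bigl(E^\Lambda(J_1+\dots+J_A)\bigr)
=\sum_{r=0}^m\sum_{s=0}^nq^{2(s-r)}=q^{n-m}(m+1)_q(n+1)_q .
\]
Multiply (\ref{final}) by $M$ on the left, and note that
$M\phi(M^{\ov{j-1}})=M^{\ov j}$ by the last display in the proof of
Lemma~\ref{lem:f}.
\end{proof}

\end{document}
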